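\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb E}
\newcommand{\BH}{\mathcal B(\mathcal H)}

\title[Rigidity in the operator order]{Rigidity of the Golden--Thompson,
Araki--Lieb--Thirring and Ando--Hiai inequalities in the operator order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that bounded self-adjoint operators $X$ and $Y$ on a Hilbert space
must commute if $e^{X/2}e^Ye^{X/2}$ and $e^{X+Y}$ are equal, or merely
comparable in the operator order. The corresponding statements hold for the
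Araki--Lieb--Thirring and Ando--Hiai inequalities, for positive invertible
operators and every positive exponent other than $1$. No trace, compactness
or smallness is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\mathcal H$ is a complex Hilbert space of any dimension, and
an operator is an element of $\BH$. We put $|Z|=(Z^*Z)^{1/2}$ and
$[Y,Z]=YZ-ZY$. The weighted geometric mean of positive invertible operators
is
\[
 A\#_\theta B=A^{1/2}(A^{-1/2}BA^{-1/2})^\theta A^{1/2}\qquad(0<\theta<1).
\]
Self-adjoint operators $Y$ and $Z$ are \emph{comparable} if $Y\leq Z$ or
$Z\leq Y$.

Every matrix satisfies $\tr|\re Z|\leq\tr|Z|$. Fong and Tsui \cite{FT}
conjectured that, on any Hilbert space, the reverse operator inequality
$|Z|\leq|\re Z|$ holds only in the trivial case $Z=Z^*$. This was recently
proved by Aouichaoui, Kittaneh and Ma \cite{AKM}, and extended to operator
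monotone functions by Stankovi\'c \cite{St}. Rigidity of this kind need not
survive the loss of the trace: $ZZ^*\leq Z^*Z$ forces a matrix to be normal,
but is satisfied by the unilateral shift.

We answer the same question for three basic inequalities of matrix analysis.
They are due to Golden and Thompson \cite{Go,Th}, to Lieb, Thirring and Araki
\cite{LT,Ar}, and to Ando and Hiai \cite{AH}. For positive definite matrices
and $r>1$, they give
\begin{gather*}
 \tr e^{\log A+\log B}\leq\tr A^{1/2}BA^{1/2},\qquad
 \tr(A^{1/2}BA^{1/2})^r\leq\tr A^{r/2}B^rA^{r/2},\\
 \tr(A^r\#_\theta B^r)\leq\tr(A\#_\theta B)^r.
\end{gather*}
Equality forces $AB=BA$; see So \cite{So} and Hiai \cite{Hi}. The two
matrices in each inequality have the same determinant, so they are comparable
only if $AB=BA$.

Much less is known for operators. For $r=2$, comparability in the second
inequality means that $BA^{1/2}$ or its adjoint is hyponormal. As its spectrum
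is real, Putnam's inequality \cite{Pu} settles this case. Uchiyama \cite{Uc}
deduced commutativity from inequalities assumed for all values of a parameter.
For a single pair, Moln\'ar and Zhang \cite{MZ} deduced it from the equality
of two Heron type means, using a theorem of Ando and Hayashi \cite{AHa}. We
know of no earlier proof that even the identity $e^{X/2}e^Ye^{X/2}=e^{X+Y}$
forces arbitrary bounded self-adjoint $X$ and $Y$ to commute. Our main result
is as follows.

\begin{theorem}\label{thm:main}
Let $A,B\in\BH$ be positive and invertible, let $r>0$ with $r\neq1$, and let
$0<\theta<1$. If the two operators in one of the following pairs are
comparable, then $AB=BA$:
\begin{enumerate}
\item[(i)] $\log(A^{1/2}BA^{1/2})$ and $\log A+\log B$;
\item[(ii)] $(A^{1/2}BA^{1/2})^r$ and $A^{r/2}B^rA^{r/2}$;
\item[(iii)] $A^r\#_\theta B^r$ and $(A\#_\theta B)^r$.
\end{enumerate}
\end{theorem}

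The theorem therefore holds in every unital $C^*$-algebra. It also gives a
lower bound, independent of the dimension, for the error in the symmetric
Trotter formula.

\begin{corollary}\label{cor}
\textup{(a)} For all $R,\varepsilon>0$ there is $\delta>0$, independent of
$\mathcal H$, with the following property. If $X,Y$ are self-adjoint,
$\|X\|,\|Y\|\leq R$ and $\|[X,Y]\|\geq\varepsilon$, then the spectrum of
$e^{X/2}e^Ye^{X/2}-e^{X+Y}$ meets both $(-\infty,-\delta]$ and
$[\delta,\infty)$.

\textup{(b)} If $A,B$ are positive and invertible and
$A\#_{1/2}B=e^{(\log A+\log B)/2}$, then $AB=BA$.
\end{corollary}

Neither invertibility nor boundedness can be omitted. Any two projections
satisfy $PQP\leq(PQP)^r$ for $0<r<1$, and the position and momentum operators
satisfy $e^{X/2}e^Ye^{X/2}=e^{X+Y}$ on the Hermite functions. We do not prove
a weighted or one-sided version of Corollary~\ref{cor}(b).

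In Section~\ref{sec:ineq} we show that an operator which increases under
certain random unitary conjugations commutes with the unitaries. As in
\cite{AKM}, the starting point is a Lyapunov type map with a positive inverse.
The substitute for the trace is the recurrence of random walks on the line.
In Section~\ref{sec:proof} we reduce Theorem~\ref{thm:main} to this result by
means of the Poisson kernel of a strip. That kernel was used for interpolation
by Hirschman \cite{Hir}, and for trace inequalities by Sutter, Berta and
Tomamichel \cite{SBT}.

\section{An operator inequality}\label{sec:ineq}

Random operators are Bochner measurable with square integrable norm, and $\E$
denotes expectation. Call a real random variable $x$ \emph{admissible} if it
has finite moments of all orders and an even, bounded, continuous and strictly
positive density. For such $x$, put
\[
 \psi(k)=1-\E e^{ikx}\qquad(k\in\mathbb R).
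\]
This function is smooth, even and positive for $k\neq0$, with $\psi(0)=0$ and
$\psi''(0)>0$. We need two classical facts about the partial sums $S_n$ of
independent copies of $x$. Almost surely, $S_n$ visits every open interval
infinitely often \cite{CF}. By the local limit theorem
\cite[Section~XV.5]{Fe}, there are $c>0$ and $n_0$ such that the density $f_n$
of $S_n$ satisfies
\begin{equation}\label{eq:llt}
 f_n(s)\geq cn^{-1/2}\qquad(|s|\leq\sqrt n,\ n\geq n_0).
\end{equation}

For a random unitary $V$ and an operator $U\geq0$, define a linear map on
$\BH$ by
\[
 \mathcal G_{V,U}(Z)=\E(V^*ZV)-Z-UZ-ZU.
\]
By the Lie product formula, $e^{t\mathcal G_{V,U}}$ is a positive contraction
for $t\geq0$. Hence
\begin{equation}\label{eq:positive}
 (\kappa-\mathcal G_{V,U})^{-1}
 =\int_0^\infty e^{-\kappa t}e^{t\mathcal G_{V,U}}\,dt
 \quad\text{is a positive map for every }\kappa>0.
\end{equation}

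\begin{lemma}\label{lem:killing}
Let $x$ be admissible, $H=H^*$ and $T=e^{ixH}$. If $U,Y\geq0$ and
$\mathcal G_{T,U}(Y)\geq0$, then $UY=0$ and $HY=YH$.
\end{lemma}

\begin{proof}
Write $\mathcal G=\mathcal G_{T,U}$. For $h\in\mathbb R$ and $\kappa>0$, put
\[
 L_h=e^{ix(H-h)}-I,\qquad \Psi_h=\psi(H-h),\qquad
 R_h=(\Psi_h+U+\kappa)^{-1}.
\]
Since $\E L_h=-\Psi_h$, for every $h$ and $Z$ we have
\[
 \mathcal G(Z)=\E(L_h^*ZL_h)-(\Psi_h+U)Z-Z(\Psi_h+U).
\]
Now $R_h\leq(\Psi_h+\kappa)^{-1}$, the latter operator commutes with $L_h$,
and $\E|L_h|^2=2\Psi_h$. Therefore
\[
 (2\kappa-\mathcal G)(R_h)=2I-\E(L_h^*R_hL_h)
 \geq2\kappa(\Psi_h+\kappa)^{-1}.
\]
Let $b=\|H\|+1$ and $R=\int_{-b}^bR_h\,dh$. Integration gives
\[
 (2\kappa-\mathcal G)(R)\geq2\kappa m_\kappa I,\qquad\text{where }
 m_\kappa=\int_{-1}^1\frac{dk}{\psi(k)+\kappa}.
\]
On the other hand, $(2\kappa-\mathcal G)(Y)\leq2\kappa\|Y\|I$. Thus
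$Y\leq\|Y\|m_\kappa^{-1}R$ by \eqref{eq:positive}. As
$U^{1/2}R_hU^{1/2}\leq I$, we obtain
\[
 U^{1/2}YU^{1/2}\leq2b\|Y\|m_\kappa^{-1}I.
\]
Since $\psi(k)=O(k^2)$, we have $m_\kappa\to\infty$ as $\kappa\to0$. Hence
$UY=0$.

The hypothesis now says that $Y\leq\E(T^*YT)$. For $\xi\in\mathcal H$, let
$f(s)=\langle Ye^{isH}\xi,e^{isH}\xi\rangle$. Then $f(S_n)$ is a bounded
submartingale, so it converges almost surely. By recurrence, the continuous
function $f$ is constant. Thus $HY=YH$.
\end{proof}

Given a random unitary $V$, put $\Phi(Z)=\E(V^*ZV)$. Call $U\geq0$
\emph{summable} if the partial sums of $\sum_{n\geq0}\Phi^n(U)$ are bounded.
Let $\mathcal Q$ be the set of operators $D$ such that, for some summable $U$,
\begin{equation}\label{eq:Q}
 |\langle D\xi,\eta\rangle|\leq\|U^{1/2}\xi\|\,\|U^{1/2}\eta\|
 \qquad(\xi,\eta\in\mathcal H).
\end{equation}
By the Cauchy--Schwarz inequality, $\mathcal Q$ is a linear space closed under
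adjoints. It contains every integral $\int Z_1^*Z_2$ for which
$\int(|Z_1|^2+|Z_2|^2)$ is summable.

\begin{lemma}\label{lem:comparison}
Let $V$ be a random unitary and $x$ an admissible random variable on the same
probability space. Suppose that $\E(e^{-ixH}V)-I\in\mathcal Q$ for some
$H=H^*$. Then $0$ is the only summable operator.
\end{lemma}

\begin{proof}
Put $T=e^{ixH}$ and $D=\E(T^*V)-I$, and let $U$ be a summable operator
satisfying \eqref{eq:Q}. Any summable operator may be added to $U$, so it is
enough to prove that $U=0$. Let $P=\sum_{n\geq0}\Phi^n(U)$, a strongly
convergent series.

The map $\mathcal G_{T\oplus V,\,U\oplus0}$ acts entrywise on $2\times2$
operator matrices. It acts on the diagonal entries by
$\mathcal G=\mathcal G_{T,U}$ and $\Phi-1$, and on the upper-right entry by
\[
 \mathcal M(Z)=\E(T^*ZV)-Z-UZ.
\]
Since $\mathcal M(I)=D-U$, the first of the matrices
\[
 \begin{pmatrix}2U&\mathcal M(I)\\ \mathcal M(I)^*&2U\end{pmatrix},\qquad
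 \begin{pmatrix}(\kappa-\mathcal G)^{-1}(2U)&Z_\kappa-I\\
 Z_\kappa^*-I&(\kappa+1-\Phi)^{-1}(2U)\end{pmatrix}
\]
is positive. Here $\kappa>0$ and
$Z_\kappa=I+(\kappa-\mathcal M)^{-1}\mathcal M(I)$. By \eqref{eq:positive},
the second matrix is positive too. Its upper-left entry is at most $I$,
because $(\kappa-\mathcal G)(I)=\kappa I+2U$. Its lower-right entry is at most
$2P$. Hence $|Z_\kappa-I|^2\leq2P$.

We also have $\mathcal M(Z_\kappa)=\kappa(Z_\kappa-I)$, and $\mathcal M$ is
weak$^*$ continuous. A weak$^*$ cluster point $Z$ of $Z_\kappa$ as
$\kappa\to0$ therefore satisfies
\[
 \mathcal M(Z)=0,\qquad |Z-I|^2\leq2P.
\]
Using $\E(T^*ZV)=Z+UZ$, we compute
\begin{equation}\label{eq:square}
 \mathcal G(ZZ^*)=\E\bigl[(T^*ZV-Z)(T^*ZV-Z)^*\bigr]\geq0.
\end{equation}
By Lemma~\ref{lem:killing}, $UZ=0$ and $ZZ^*$ commutes with $H$. So the left
side of \eqref{eq:square} vanishes, and $ZV=TZ$ almost surely. Moreover,
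$\E|V-T|^2=-2\re D\leq2U$, which gives $VZ=TZ$ almost surely.

Thus $Z$ commutes with $V$, and $\Phi$ fixes $|Z-I|^2$. It follows that
\[
 |Z-I|^2\leq2\Phi^n(P)=2\sum_{k\geq n}\Phi^k(U)\qquad(n\geq1).
\]
The right side tends strongly to $0$. Hence $Z=I$ and $U=UZ=0$.
\end{proof}

To estimate sums of the form $\sum\Phi^n(U)$, we use seminorms
\[
 p(Z)=\bigl\|\Lambda(\E|Z|^2)\bigr\|^{1/2}
\]
on random operators, where $\Lambda$ is a positive linear map on $\BH$. We
call them \emph{quadratic seminorms}. Such a $p$ is the supremum of
$(\E\rho(Z^*Z))^{1/2}$ over a bounded family of positive functionals $\rho$.
So it satisfies Minkowski's inequality for sums and integrals, and
\begin{equation}\label{eq:rules}
 p(YZ)\leq(\sup\|Y\|)\,p(Z),\qquad
 p\bigl(\E(fZ)\bigr)\leq(\E|f|^2)^{1/2}p(Z)
\end{equation}
for random operators $Y,Z$ and a scalar random variable $f$.

Two further observations will be used without comment. If $Z$ depends on two
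independent random parameters, then $p(Z)^2$ is at most the mean of the values
obtained by freezing the first parameter. If $Z$ and $Z'$ are independent,
then $p(ZZ')=p(Z_0Z')$ with $Z_0=(\E|Z|^2)^{1/2}$. Hence estimates for
$p(ZZ')$ extend from constant $Z$ to random $Z$ independent of $Z'$, with
$\|Z\|$ read as $\|Z_0\|$.

\begin{lemma}\label{lem:growth}
Let $x$ be admissible, $H=H^*$ and $T=e^{ixH}$. Suppose that a quadratic
seminorm $p$ and a number $d\geq0$ satisfy
\begin{equation}\label{eq:step}
 p(ZT)\leq p(Z)+d\|Z\|\qquad(Z\in\BH).
\end{equation}
Then, for all $Z\in\BH$ and $s\in\mathbb R$,
\begin{align*}
 p(Ze^{isH})&\leq C(1+|s|)^5\bigl(p(Z)+d\|Z\|\bigr),\\
 p([Z,H])&\leq C\bigl(p([Z,T])+d\|Z\|\bigr),
\end{align*}
where $C$ depends only on $\|H\|$ and the law of $x$.
\end{lemma}

\begin{proof}
For the first assertion, let $F(s)=Ze^{isH}$ and $m=p(Z)+d\|Z\|$. For the
second, let $F(s)=[Z,e^{isH}]$ and $m=p([Z,T])+d\|Z\|$. Write
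$e^{iS_nH}=T_n\cdots T_1$ with independent copies $T_k$ of $T$. Iterating
\eqref{eq:step}, and using
\[
 [Z,T_n\cdots T_1]=\sum_{k=1}^nT_n\cdots T_{k+1}[Z,T_k]T_{k-1}\cdots T_1
\]
in the second case, we get $p(F(S_n))\leq n^2m$ in both cases.

Let $g$ be a bounded measurable function supported in $[k,k+1]$, where
$k\in\mathbb Z$, and take $n=n_0+(1+|k|)^2$. Then
$\int gF=\E[(g/f_n)(S_n)F(S_n)]$. So \eqref{eq:llt} and \eqref{eq:rules} give
$p(\int gF)\leq Cn^{9/4}m\sup|g|$. Summing over $k$, we find that every
Schwartz function $g$ satisfies
\[
 p\Bigl(\int g(\tau)F(\tau)\,d\tau\Bigr)
 \leq Cm\sum_{k\in\mathbb Z}(1+|k|)^5\sup_{[k,k+1]}|g|.
\]
For $j=0,1$, choose a Schwartz function $g_j$ with
$\int g_j(\tau)e^{i\tau h}\,d\tau=h^j$ whenever $|h|\leq\|H\|$. The two
assertions follow on taking $g=g_0(\cdot-s)$ and $g=g_1$, respectively.
\end{proof}

\begin{theorem}\label{thm:liouville}
Let $a,w\in\BH$ be self-adjoint. Let $x,y$ be real random variables such that
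$x$ is admissible, $\E e^{c(|x|+|y|)}<\infty$ for some $c>0$, and either
\[
 \textup{(a)}\quad y=x,\qquad\text{or}\qquad
 \textup{(b)}\quad \E(x\mid y)=0.
\]
If
\begin{equation}\label{eq:hypothesis}
 e^w\leq\E\bigl(e^{-iyw}e^{-ixa}\,e^w\,e^{ixa}e^{iyw}\bigr),
\end{equation}
then $aw=wa$.
\end{theorem}

\begin{proof}
Put $W=e^w$ and $\ell=|x|+|y|$, and fix $0<\varepsilon<1$ with
$\E e^{5\varepsilon\ell}<\infty$. Define
\[
 \begin{aligned}
 H&=a+2w,&\quad v&=e^{ixw}e^{ixa}e^{ixw}&&\quad\text{in case (a)},\\
 H&=a,& v&=e^{-iyw}e^{ixa}e^{iyw}&&\quad\text{in case (b)},
 \end{aligned}
\]
and let $T=e^{ixH}$. The left factor of $v$ commutes with $W$, so
\eqref{eq:hypothesis} reads $W\leq\E(v^*Wv)$. We shall construct a random
unitary $V$ for which $|[w,H]|^2$ is summable and to which
Lemma~\ref{lem:comparison} applies.

\medskip
\noindent\emph{Step 1: Conjugation by a random function of $w$.}
Let $m=\|w\|+1$. Let $\Omega$ be the rectangle $|\re z|\leq m+1$,
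$|\im z|\leq\varepsilon$, and let $\Gamma$ be the boundary of the rectangle
$|\re z|\leq m$, $|\im z|\leq\varepsilon/2$. Choose a random point $\zeta$,
independent of $(x,y)$, which with probability $1/3$ each equals $m$, equals
$i$, or is uniformly distributed on $\Gamma$. Put
\[
 b_\zeta(z)=\frac{z-\bar\zeta}{z-\zeta},\qquad u=b_\zeta(w),\qquad
 V=u^*vu,\qquad \Phi(Z)=\E(V^*ZV).
\]
The random unitary $u$ commutes with $W$ and is independent of $v$. Hence
$W\leq\Phi(W)$. For $N\geq1$, define quadratic seminorms by
\[
 p_N(Z)=\Bigl\|\sum_{n=0}^{N-1}\Phi^n(\E|Z|^2)\Bigr\|^{1/2},\qquad
 q_N(Z)=p_N(Zu).
\]
The second is applied only to $Z$ independent of $\zeta$. Below, $C$ denotes
constants that may depend on $a$, $w$, $\varepsilon$ and the law of $(x,y)$,
but not on $N$.

Let $\varphi$ be holomorphic near $\Omega$, and write
$\|\varphi\|_\Omega=\max_\Omega|\varphi|$. We claim that
\begin{gather}
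 p_N(Z)\leq Cq_N(Z),\qquad p_N([Z,u])\leq Cq_N([w,Z]),\label{eq:twist}\\
 q_N(Z\varphi(w))\leq C\|\varphi\|_\Omega\,q_N(Z).\label{eq:multiplier}
\end{gather}
The first inequality holds because $u=I$ when $\zeta=m$. The second then
follows from the identity $[Z,u]=(w-\zeta)^{-1}[w,Z](u-I)$.

For \eqref{eq:multiplier}, we may take $Z$ constant. Choose scalars $c_0,c_1$
such that $\widetilde\varphi=\varphi-c_0-c_1b_i$ vanishes at $m$ and $-m$.
Then $|c_0|+|c_1|\leq C\|\varphi\|_\Omega$, and
$|\widetilde\varphi(z)|\leq C\|\varphi\|_\Omega|\im z|$ on $\Gamma$. Cauchy's
formula gives
\[
 \varphi(w)=c_0I+c_1b_i(w)+\frac1{2\pi i}\int_\Gamma
 \frac{\widetilde\varphi(z)}{z-\bar z}\bigl(I-b_z(w)\bigr)\,dz.
\]
Thus $\varphi(w)=\E(f(\zeta)u)$ with $|f|\leq C\|\varphi\|_\Omega$, and
\eqref{eq:rules} yields
\begin{equation}\label{eq:half}
 p_N(Z\varphi(w))\leq C\|\varphi\|_\Omega\,q_N(Z).
\end{equation}
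For $\zeta\in\Gamma$, write
$\varphi b_\zeta=\varphi(\zeta)b_\zeta+\varphi_\zeta$. For $\zeta=i$, put
$\varphi_\zeta=\varphi b_i$. In both cases $\varphi_\zeta$ is holomorphic near
$\Omega$, and $\|\varphi_\zeta\|_\Omega\leq C\|\varphi\|_\Omega$ by the
maximum principle. Therefore
\[
 q_N(Z\varphi(w))\leq\|\varphi\|_\Omega\,p_N(Zu)
 +\sup_\zeta p_N(Z\varphi_\zeta(w)),
\]
and \eqref{eq:multiplier} follows from \eqref{eq:half}.

\medskip
\noindent\emph{Step 2: A bound for $[w,v]$.}
Put $M=\|W\|+1$, $R=(M-W)^{-1}$ and $\Delta=V^*WV-W=V^*[W,V]$. Then
$M^{-1}I\leq R\leq I$, and the resolvent identity gives
\[
 V^*RV=R+R\Delta R+R\Delta(V^*RV)\Delta R.
\]
Since $\E\Delta\geq0$, we get $\Phi(R)-R\geq M^{-1}\E|[W,V]R|^2$. Apply
$\Phi^n$ and sum over $n<N$. The left side telescopes, so
\[
 q_N([W,v]R)^2=p_N([W,V]R)^2\leq M.
\]
By \eqref{eq:multiplier} with $\varphi(z)=M-e^z$, we have $q_N([W,v])\leq C$.
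Next,
\[
 [w,v]=\int_0^\infty(W+s)^{-1}[W,v](W+s)^{-1}\,ds,
\]
and $|e^z+s|^{-1}\leq C(1+s)^{-1}$ on $\Omega$. Another application of
\eqref{eq:multiplier} gives
\begin{equation}\label{eq:gap}
 q_N([w,v])\leq C.
\end{equation}

\medskip
\noindent\emph{Step 3: The numbers $d_N=q_N(v-T)$ are bounded.}
By \eqref{eq:gap} and \eqref{eq:multiplier},
$q_N([w,T])\leq C(1+d_N)$. Since $V-T=u^*(v-T)u+u^*[T,u]$, we obtain from
\eqref{eq:twist} that
\begin{equation}\label{eq:VT}
 p_N(V-T)\leq q_N(v-T)+Cq_N([w,T]).
\end{equation}
So $p_N(V-T)$ and $p_N([T,u])$ are at most $C(1+d_N)$. For $Z\in\BH$ we have
$p_N(ZV)\leq p_N(Z)$, because $\Phi$ is a contraction. Hence
\begin{align*}
 p_N(ZT)&\leq p_N(Z)+C(1+d_N)\|Z\|,\\
 q_N(ZT)&\leq p_N(ZuT)+\|Z\|\,p_N([T,u])\leq q_N(Z)+C(1+d_N)\|Z\|.
\end{align*}
Thus Lemma~\ref{lem:growth} applies to both $p_N$ and $q_N$, with
$d=C(1+d_N)$. Together with the formula
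$[w,e^{isH}]=i\int_0^se^{i(s-\tau)H}[w,H]e^{i\tau H}\,d\tau$, it gives
\begin{equation}\label{eq:wH}
 q_N([w,H])\leq C(1+d_N),\qquad
 q_N([w,e^{isH}])\leq C(1+|s|)^6(1+d_N).
\end{equation}

For $Z\in\BH$, $h=h^*$ and real $s,\lambda$, differentiation gives
\begin{align}
 e^{-isw}Ze^{isw}-Z
 &=-i\int_0^se^{-i\tau w}[w,Z]e^{i\tau w}\,d\tau,\label{eq:D1}\\
 e^{is(h+\lambda w)}-e^{ish}e^{i\lambda sw}
 &=i\lambda\int_0^se^{i(s-\tau)(h+\lambda w)}[w,e^{i\tau h}]
 e^{i\lambda\tau w}\,d\tau.\label{eq:D2}
\end{align}
We use these to estimate $v-T$ in two ways.

First, freeze $(x,y)$. In case (b), $v=e^{-iyw}Te^{iyw}$. In case (a),
\eqref{eq:D2} with $h=H$ and $\lambda=-2$ gives
\[
 v=e^{ixw}Te^{-ixw}
 -2i\int_0^xe^{ixw}e^{i(x-\tau)a}[w,e^{i\tau H}]e^{i(x-2\tau)w}\,d\tau.
\]
In either case, apply \eqref{eq:D1} with $Z=T$. Since
$|e^{i\tau z}|\leq e^{\varepsilon|\tau|}$ on $\Omega$, it follows from
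\eqref{eq:multiplier} and \eqref{eq:wH} that
\begin{equation}\label{eq:frozen}
 q_N(v-T)\leq Ce^{2\varepsilon\ell}(1+d_N)\qquad\text{for frozen }(x,y).
\end{equation}

Second, let $(x,y)$ be random again and fix $L>0$. We claim that
\begin{equation}\label{eq:local}
 q_N\bigl(\mathbf 1_{\{\ell\leq L\}}(v-T)\bigr)\leq C_L,
\end{equation}
with $C_L$ independent of $N$. By \eqref{eq:D1}, \eqref{eq:multiplier} and
\eqref{eq:gap},
\begin{equation}\label{eq:local1}
 q_N\bigl(\mathbf 1_{\{\ell\leq L\}}(e^{\pm iyw}ve^{\mp iyw}-v)\bigr)
 \leq\int_{-L}^Lq_N([w,v]e^{i\tau w})\,d\tau\leq C_L.
\end{equation}
This proves the claim in case (b). In case (a), write
$v_\tau=e^{i\tau w}e^{i\tau a}e^{i\tau w}$. Then \eqref{eq:D2} with $h=a$ and
$\lambda=2$ becomes
\[
 T-e^{-ixw}ve^{ixw}
 =2i\int_0^xe^{i(x-\tau)H}e^{-i\tau w}[w,v_\tau]e^{i\tau w}\,d\tau.
\]
The density of $x$ is bounded below on $[-L,L]$. So, on the event $|x|\leq L$,
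\[
 |T-e^{-ixw}ve^{ixw}|^2
 \leq4L\int_{-L}^L|[w,v_\tau]e^{i\tau w}|^2\,d\tau
 \leq C_L\,\E\bigl|\mathbf 1_{\{|x|\leq L\}}[w,v]e^{ixw}\bigr|^2.
\]
Since $e^{ixw}=I+i\int_0^xwe^{i\tau w}\,d\tau$, we also have
\[
 q_N\bigl(\mathbf 1_{\{|x|\leq L\}}[w,v]e^{ixw}\bigr)
 \leq q_N([w,v])+\int_{-L}^Lq_N([w,v]we^{i\tau w})\,d\tau\leq C_L.
\]
With \eqref{eq:local1}, this proves \eqref{eq:local} in case (a).

Combining \eqref{eq:frozen} and \eqref{eq:local}, we get
\[
 d_N\leq C_L+C(1+d_N)
 \bigl(\E\,\mathbf 1_{\{\ell>L\}}e^{4\varepsilon\ell}\bigr)^{1/2}.
\]
Each $d_N$ is finite. Taking $L$ large, we conclude that $\sup_Nd_N<\infty$.

Now put $p=\sup_Np_N$ and $q=\sup_Nq_N$, allowing the value $\infty$. Thus
$p(Z)<\infty$ means that $\E|Z|^2$ is summable, and $p(Z)\geq\|Z\|$ for
constant $Z$. We have shown that $p(V-T)$ and $q([w,H])$ are finite. By
\eqref{eq:twist}, so is $p([w,H])$. Lemma~\ref{lem:growth} gives, for every
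random operator $Z$,
\begin{equation}\label{eq:module}
 p(Ze^{isH})\leq C(1+|s|)^5p(Z).
\end{equation}
Finally, \eqref{eq:VT} also holds with $(x,y)$ frozen. So \eqref{eq:wH} and
\eqref{eq:frozen} give
\begin{equation}\label{eq:frozenV}
 p(V-T)\leq Ce^{2\varepsilon\ell}\qquad\text{for frozen }(x,y).
\end{equation}

\medskip
\noindent\emph{Step 4: The mean of $T^*V$.}
Put $\alpha_s(Z)=e^{-isH}Ze^{isH}$ and $\partial Z=-i[H,Z]$, so that
$\alpha_s=e^{s\partial}$. We claim that
\begin{equation}\label{eq:drift}
 \E(T^*V)-I\in i\,\partial\Theta+\mathcal Q
 \qquad\text{for some }\Theta=\Theta^*\text{ with }p(\Theta)<\infty.
\end{equation}

In case (a), let $J=\im(T^*V)$. Then
\[
 T^*V-I=-\tfrac12|V-T|^2+iJ,\qquad J^2\leq|V-T|^2,
\]
and $\E|V-T|^2\in\mathcal Q$. Changing $x$ to $-x$ replaces $T$ by $T^*$ and
$V$ by $V^*$, and hence $J$ by $-TJT^*=-\alpha_{-x}(J)$. Since the density of
$x$ is even,
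\[
 \E J=\tfrac12\E\bigl(J-\alpha_{-x}(J)\bigr)=\partial\Theta,\qquad
 \text{where }\Theta=\tfrac12\E\int_{-x}^0\alpha_s(J)\,ds.
\]
By \eqref{eq:module} and \eqref{eq:frozenV},
$p(\Theta)\leq C\,\E[(1+|x|)^6e^{2\varepsilon\ell}]<\infty$. This proves the
claim in case (a).

For case (b) and for Step 5, we need a perturbation formula. Let $G$ be
self-adjoint, possibly depending on $\zeta$, and put
\[
 D_s=e^{is(H+G)}-e^{isH}=i\int_0^se^{i(s-\tau)(H+G)}Ge^{i\tau H}\,d\tau.
\]
Then
\begin{equation}\label{eq:perturb}
 T^*e^{ix(H+G)}-I
 =i\int_0^x\alpha_s(G)\,ds+i\int_0^x(Ge^{isH})^*D_s\,ds,
\end{equation}
and \eqref{eq:module} gives
\begin{equation}\label{eq:remainder}
 p(Ge^{isH})+p(D_s)\leq C(1+|s|)^6p(G).
\end{equation}

In case (b), we have $V=e^{ix(H+G_y)}$, where
\[
 G_y=u^*(e^{-iyw}He^{iyw}-H)u+u^*[H,u].
\]
For frozen $y$, \eqref{eq:D1}, \eqref{eq:multiplier} and \eqref{eq:twist} give
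$p(G_y)\leq Ce^{2\varepsilon|y|}$. Take expectations in \eqref{eq:perturb}
with $G=G_y$. The last term contributes an element of $\mathcal Q$, by
\eqref{eq:remainder} and the finiteness of
$\E[(1+|x|)^{13}e^{4\varepsilon|y|}]$. For the other term,
\[
 \int_0^x\alpha_s(G_y)\,ds=xG_y+\partial\int_0^x(x-s)\alpha_s(G_y)\,ds,
\]
and $\E(xG_y)=0$ because $\E(x\mid y,\zeta)=0$. Thus \eqref{eq:drift} holds
with $\Theta=\E\int_0^x(x-s)\alpha_s(G_y)\,ds$, for which $p(\Theta)<\infty$
by \eqref{eq:module}.

\medskip
\noindent\emph{Step 5: Correction of $H$.}
The function $k^2/\psi(k)$ is smooth, real and even. Choose a real even
Schwartz function $\gamma$ with $\int\gamma(\tau)e^{i\tau k}\,d\tau=k^2/\psi(k)$
for $|k|\leq2\|H\|+1$, and put
\[
 G=\int\gamma(\tau)\alpha_\tau(\Theta)\,d\tau,\qquad
 \widetilde T=e^{ix(H+G)}.
\]
Then $G$ is a constant self-adjoint operator, and $p(G)<\infty$ by
\eqref{eq:module}.

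Since $\E\int_0^xe^{isk}\,ds=i\psi(k)/k$, the identity
\[
 \E\int_0^x\int\gamma(\tau)f(s+\tau)\,d\tau\,ds=f'(0)
\]
holds for $f(s)=e^{isk}$ with $|k|\leq2\|H\|+1$. Its left side is the integral
of $f$ against a Schwartz function. So it holds for every bounded continuous
$f$ whose Fourier transform is supported in $[-2\|H\|,2\|H\|]$. The functions
$f(s)=\langle\alpha_s(\Theta)\xi,\eta\rangle$ are of this kind, and hence
\[
 \E\int_0^x\alpha_s(G)\,ds=\partial\Theta.
\]
By \eqref{eq:perturb} and \eqref{eq:remainder}, it follows that
$\E(T^*\widetilde T)-I\in i\,\partial\Theta+\mathcal Q$ and
$p(\widetilde T-T)<\infty$. Now take expectations in
\[
 \widetilde T^*V-I
 =(T^*\widetilde T-I)^*+(T^*V-I)+(\widetilde T-T)^*(V-T).
\]
The last term contributes an element of $\mathcal Q$. Modulo $\mathcal Q$, the
first two contribute $-i\,\partial\Theta$ and $i\,\partial\Theta$. Therefore
$\E(\widetilde T^*V)-I\in\mathcal Q$.

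Lemma~\ref{lem:comparison}, applied with $H+G$, shows that every summable
operator is zero. Since $|[w,H]|^2$ is summable, $[w,a]=[w,H]=0$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

For $0<r<1$, consider the probability densities
\[
 \beta_r(t)=\frac{\sin\pi r}{2r(\cosh\pi t+\cos\pi r)},\qquad
 \beta_0(t)=\frac{\pi}{2(\cosh\pi t+1)}.
\]
They are even, continuous, strictly positive and exponentially decreasing,
and $\beta_r\to\beta_0$ in $L^1$ as $r\to0$. Let $F$ be an entire
$\mathcal H$-valued function, bounded on the strip $0\leq\re z\leq1$. The
Poisson formula for the strip and the convexity of $\|\cdot\|^2$ give
\begin{equation}\label{eq:poisson}
 \|F(r)\|^2\leq\int\bigl[(1-r)\beta_{1-r}(t)\|F(it)\|^2
 +r\beta_r(t)\|F(1+it)\|^2\bigr]\,dt;
\end{equation}
compare \cite{Hir,SBT}.

\begin{lemma}\label{lem:interpolation}
Let $A,B$ be positive and invertible, let $O$ be unitary, and let $0<r<1$.
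Put $v=A^{-it/2}OB^{-it/2}$, where $t$ is a random variable with density
$\beta_r$. Then
\begin{equation}\label{eq:interpolation}
 \begin{split}
 &O^*A^{-r/2}(A^{1/2}BA^{1/2})^rA^{-r/2}O-B^r\\
 &\qquad\leq rB^{(r-1)/2}\bigl(\E(v^*Bv)-B\bigr)B^{(r-1)/2}.
 \end{split}
\end{equation}
\end{lemma}

\begin{proof}
For $\xi\in\mathcal H$, let
$F(z)=(A^{1/2}BA^{1/2})^{z/2}A^{-z/2}OB^{(r-z)/2}\xi$. Then
\[
 \|F(it)\|=\|B^{r/2}\xi\|,\qquad
 \|F(1+it)\|=\|B^{1/2}vB^{(r-1)/2}\xi\|.
\]
Substitute these values in \eqref{eq:poisson} and subtract
$\|B^{r/2}\xi\|^2$ from both sides.
\end{proof}

It remains to show that each hypothesis of Theorem~\ref{thm:main} leads to an
inequality of the form \eqref{eq:hypothesis}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $r>1$ in (ii) or (iii), raise both operators to the power $1/r$. By the
L\"owner--Heinz inequality, the same hypothesis then holds for $A^r$, $B^r$
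and the exponent $1/r$. So we may assume that $0<r<1$. Replacing $A,B$ by
$A^{-1},B^{-1}$ reverses the order in each of the three pairs. So we may also
assume that the first operator of the pair is the larger one.

\medskip

(i) Take $O=I$ in \eqref{eq:interpolation}, divide by the exponent, and let
the exponent tend to $0$. This gives
\[
 \log(A^{1/2}BA^{1/2})-\log A-\log B
 \leq B^{-1/2}\bigl(\E(v^*Bv)-B\bigr)B^{-1/2},
\]
where $v=A^{-it/2}B^{-it/2}$ and $t$ has density $\beta_0$. The left side is
positive, so $B\leq\E(v^*Bv)$. Theorem~\ref{thm:liouville}(a), with
$a=\log A$, $w=\log B$ and $x=y=-t/2$, gives $AB=BA$.

\medskip

(ii) For $O=I$, the left side of \eqref{eq:interpolation} is positive by
hypothesis. Hence $B\leq\E(v^*Bv)$, where $t$ now has density $\beta_r$, and
we conclude as in (i).

\medskip

(iii) We use the congruence invariance of $\#_\theta$ and the identity
$X\#_\theta Y=Y\#_{1-\theta}X$. Put $A_0=A$, $A_1=B$ and
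$W=(A\#_\theta B)^{-1}$. The mean of $W^{1/2}A_0W^{1/2}$ and
$W^{1/2}A_1W^{1/2}$ is $I$, and $X\#_\theta Y=I$ is equivalent to
$Y=X^{1-1/\theta}$. So there is $K=K^*$ with
\begin{equation}\label{eq:K}
 W^{1/2}A_jW^{1/2}=e^{s_jK},\qquad s_j=j-\theta\qquad(j=0,1).
\end{equation}
Let $Y_j=W^{1/2}A_j^rW^{1/2}$ and $\rho=1-r$. The hypothesis becomes
$Y_0\#_\theta Y_1\geq W^\rho$. Since $A_j^r=I\#_rA_j$, we have
\[
 Y_j=W\#_re^{s_jK}=e^{s_jK}\#_\rho W=e^{rs_jK/2}Z_je^{rs_jK/2},
\]
where
\[
 Z_j=e^{\rho s_jK/2}\bigl(e^{-s_jK/2}We^{-s_jK/2}\bigr)^\rho e^{\rho s_jK/2}.
\]

For $\xi\in\mathcal H$, put
\[
 F(z)=(Y_0^{-1/2}Y_1Y_0^{-1/2})^{z/2}\,Y_0^{1/2}\,e^{-r(z-\theta)K/2}\xi.
\]
With $O_\tau=e^{-ir\tau K/2}$, we have
\[
 \|F(\theta)\|^2=\langle(Y_0\#_\theta Y_1)\xi,\xi\rangle,\qquad
 \|F(j+i\tau)\|^2=\langle O_\tau^*Z_jO_\tau\xi,\xi\rangle.
\]
Now choose $(j,\tau)$ at random. With probability $1-\theta$, let $j=0$ and
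let $\tau$ have density $\beta_{1-\theta}$. With probability $\theta$, let
$j=1$ and let $\tau$ have density $\beta_\theta$. Then \eqref{eq:poisson}, at
the point $\theta$, gives
\begin{equation}\label{eq:AH}
 W^\rho\leq Y_0\#_\theta Y_1\leq\E(O_\tau^*Z_jO_\tau).
\end{equation}

Let $t$ have density $\beta_\rho$ and be independent of $(j,\tau)$. Apply
Lemma~\ref{lem:interpolation} with $e^{-s_jK}$, $W$, $O_\tau$, $\rho$ in place
of $A$, $B$, $O$, $r$, and average over $(j,\tau)$. By \eqref{eq:AH}, the
average of the left side of \eqref{eq:interpolation} is positive. Hence
$W\leq\E(v^*Wv)$, where
\[
 v=e^{ixK}W^{iy},\qquad x=\frac{s_jt-r\tau}{2},\qquad y=-\frac t2.
\]
Given $j$, the variable $x$ is a sum of two independent admissible variables.
So $x$ is admissible. The pair $(x,y)$ has an exponential moment, and
$\E(x\mid y)=0$ because $\E s_j=\E\tau=0$. By
Theorem~\ref{thm:liouville}(b), $K$ commutes with $W$. Then \eqref{eq:K}
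shows that $AB=BA$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(a) Suppose that no $\delta$ works. Then there are self-adjoint operators
$X_n,Y_n$ on Hilbert spaces $\mathcal H_n$, of norm at most $R$, with
$\|[X_n,Y_n]\|\geq\varepsilon$ and
\[
 \pm\bigl(e^{X_n/2}e^{Y_n}e^{X_n/2}-e^{X_n+Y_n}\bigr)\leq n^{-1}I
\]
for one fixed sign. Let $X,Y$ be the images of these sequences in the
$C^*$-algebra
$\prod_n\mathcal B(\mathcal H_n)/\bigoplus_n\mathcal B(\mathcal H_n)$,
represented faithfully on a Hilbert space. Then $\|[X,Y]\|\geq\varepsilon$,
while $e^{X/2}e^Ye^{X/2}$ and $e^{X+Y}$ are comparable. Their logarithms are
comparable as well, which contradicts Theorem~\ref{thm:main}(i).

(b) The mean $M=A\#_{1/2}B$ satisfies $MA^{-1}M=B$. With $X=\log A+\log B$
and $Y=-\log A$, the hypothesis therefore gives $e^{X/2}e^Ye^{X/2}=e^{X+Y}$.
By Theorem~\ref{thm:main}(i), $XY=YX$, and so $AB=BA$.
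\end{proof}

\begin{thebibliography}{99}

\bibitem{AHa} T. Ando and T. Hayashi, \emph{A characterization of the
operator-valued triangle equality}, J. Operator Theory \textbf{58} (2007),
463--468.

\bibitem{AH} T. Ando and F. Hiai, \emph{Log majorization and complementary
Golden--Thompson type inequalities}, Linear Algebra Appl. \textbf{197/198}
(1994), 113--131.

\bibitem{AKM} M. A. Aouichaoui, F. Kittaneh and Y. Ma, \emph{A proof of the
Fong--Tsui conjecture}, arXiv:2609.16236.

\bibitem{Ar} H. Araki, \emph{On an inequality of Lieb and Thirring}, Lett.
Math. Phys. \textbf{19} (1990), 167--170.

\bibitem{CF} K. L. Chung and W. H. J. Fuchs, \emph{On the distribution of
values of sums of random variables}, Mem. Amer. Math. Soc. \textbf{6} (1951).

\bibitem{Fe} W. Feller, \emph{An Introduction to Probability Theory and Its
Applications}, Vol.~II, 2nd ed., Wiley, New York, 1971.

\bibitem{FT} C. K. Fong and S. K. Tsui, \emph{A note on positive operators},
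J. Operator Theory \textbf{5} (1981), 73--76.

\bibitem{Go} S. Golden, \emph{Lower bounds for the Helmholtz function}, Phys.
Rev. \textbf{137} (1965), B1127--B1128.

\bibitem{Hi} F. Hiai, \emph{Equality cases in matrix norm inequalities of
Golden--Thompson type}, Linear Multilinear Algebra \textbf{36} (1994),
239--249.

\bibitem{Hir} I. I. Hirschman, Jr., \emph{A convexity theorem for certain
groups of transformations}, J. Analyse Math. \textbf{2} (1952), 209--218.

\bibitem{LT} E. H. Lieb and W. Thirring, \emph{Inequalities for the moments of
the eigenvalues of the Schr\"odinger Hamiltonian and their relation to Sobolev
inequalities}, in: Studies in Mathematical Physics, Princeton Univ. Press,
1976, 269--303.

\bibitem{MZ} L. Moln\'ar and T. Zhang, \emph{On interrelations among different
versions of a Heron type mean and commutativity in $C^*$-algebras},
arXiv:2602.14123.

\bibitem{Pu} C. R. Putnam, \emph{An inequality for the area of hyponormal
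spectra}, Math. Z. \textbf{116} (1970), 323--330.

\bibitem{So} W. So, \emph{Equality cases in matrix exponential inequalities},
SIAM J. Matrix Anal. Appl. \textbf{13} (1992), 1154--1158.

\bibitem{St} H. Stankovi\'c, \emph{Operator monotone functions, the near
order, and extensions of the Fong--Tsui theorem}, arXiv:2612.10021.

\bibitem{SBT} D. Sutter, M. Berta and M. Tomamichel, \emph{Multivariate trace
inequalities}, Comm. Math. Phys. \textbf{352} (2017), 37--58.

\bibitem{Th} C. J. Thompson, \emph{Inequality with applications in statistical
mechanics}, J. Math. Phys. \textbf{6} (1965), 1812--1813.

\bibitem{Uc} M. Uchiyama, \emph{Commutativity of selfadjoint operators},
Pacific J. Math. \textbf{161} (1993), 385--392.

\end{thebibliography}

\end{document}
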